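\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stability on the line for the fractional BBM]{On the stability on the line of periodic waves of arbitrary amplitude for the fractional Benjamin-Bona-Mahony equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q53, 35B35, 35B10, 76B25.}
\keywords{BBM type equations, periodic waves, spectral stability, localized and subharmonic perturbations, Krein signature.}

\begin{abstract}
Periodic traveling waves of the fractional Benjamin-Bona-Mahony equation of order $\alpha\in(1,2]$ are studied under perturbations which do not share their period. We prove that the waves obtained by constrained minimization are spectrally stable in $L^2(\mathbb{R})$, and against all subharmonic perturbations, throughout an explicit strip of the parameter plane. The strip contains entire branches, from the bifurcation at a constant state to infinite period. The proof uses no integrability, explicit solution or numerical computation. It rests on a strict submultiplicativity inequality for the Fourier coefficients of the wave. The same inequality shows, for all values of the parameters, that on $N$ periods the linearized operator is nondegenerate and has exactly $2N-1$ negative eigenvalues.
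\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the effect of localized and subharmonic perturbations on periodic traveling waves of the fractional Benjamin-Bona-Mahony (fBBM) equation
\begin{equation}\label{fbbm}
u_t+u_x+uu_x+(D^{\alpha}u)_t=0,\qquad x\in\mathbb{R}.
\end{equation}
Here $D^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$, and $1<\alpha\leq2$ throughout. The case $\alpha=2$ is the long wave model of \cite{BBM}.

Let $\phi$ be smooth and nonconstant, with period $\ell=2\pi/\kappa$, and let $c>0$. Then $u=\phi(x-ct)$ solves \eqref{fbbm} exactly when
\begin{equation}\label{ode}
cD^{\alpha}\phi+(c-1)\phi-\tfrac12\phi^2+A=0
\end{equation}
for some constant $A$. Averaging shows that $(c-1)^2+2A$ is the mean of $(\phi-c+1)^2$, so it is positive. As in \cite[Section 5]{ABMNO}, we put
\begin{equation}\label{defw}
w=\frac{\sqrt{(c-1)^2+2A}}{c},\qquad \psi=\frac{\phi-(c-1)}{2c}+\frac w2,
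\end{equation}
which turns \eqref{ode} into
\begin{equation}\label{odepsi}
D^\alpha\psi+w\psi=\psi^2 .
\end{equation}
The relevant parameters are therefore $w$ and $\ell$. Waves are constructed from the problem
\begin{equation}\label{minp}
\inf\left\{\int_0^\ell (D^{\frac\alpha2}u)^2+su^2\,dx;\ \ u\in H^{\frac{\alpha}{2}}_{per}([0,\ell]),\ \int_0^\ell u^3dx=1\right\}
\end{equation}
in either of two ways:
\begin{itemize}
\item[(a)] with $s=1-1/c>-\kappa^\alpha$ and the additional constraint $\int_0^\ell u\,dx=0$, which gives the zero mean solutions of \eqref{ode} studied in \cite{ABMNO};
\item[(b)] with $s=w>\kappa^\alpha$ and no further constraint, which gives solutions of \eqref{odepsi}.
\end{itemize}
By Lemma \ref{lemmin} below, all of these waves have the following property. We use nothing else about them.

\begin{definition}\label{defFM}
A nonconstant $\ell$-periodic function is \emph{Fourier monotone} if some translate of it has the form $\sum_{n\in\mathbb{Z}}b_ne^{in\kappa x}$ with $b_{-n}=b_n$ real and $b_1\geq b_2\geq\dots\geq0$.
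\end{definition}

In the moving frame, the linearization of \eqref{fbbm} at $\phi$ is $v_t=J\mathcal{L}v$, where
\begin{equation}\label{operator}
J=(1+D^\alpha)^{-1}\partial_x,\qquad \mathcal{L}=cD^\alpha+c-1-\phi=c(D^\alpha+w-2\psi).
\end{equation}
Note that $J\mathcal{L}=c\partial_x-J(1+\phi)$ is a bounded perturbation of $c\partial_x$. For a Floquet exponent $\mu\in[0,1)$, let $L^2_\mu$ and $H^r_\mu$ be the spaces of functions in $L^2_{loc}$ and $H^r_{loc}$ that satisfy $f(x+\ell)=e^{2\pi i\mu}f(x)$.

\begin{definition}\label{defstab}
The wave $\phi$ is \emph{spectrally stable on the line} if $J\mathcal{L}$, acting in $L^2(\mathbb{R})$ with domain $H^1(\mathbb{R})$, has spectrum contained in $i\mathbb{R}$.
\end{definition}

Perturbations with the period of the wave correspond to the single exponent $\mu=0$. They are treated in \cite{ABS} for $\alpha=1,2$, and in \cite{HJ,NLP} for fractional models. For \eqref{fbbm}, Amaral, Borluk, Muslu, Natali and Oruc \cite{ABMNO} proved co-periodic stability of the minimizers (a) under nondegeneracy assumptions on $\mathcal{L}$. In that setting the conserved quantities compensate the negative directions of $\mathcal{L}$. For $\mu\neq0$ they impose no constraint, while $\mathcal{L}$ turns out to have two negative directions. Thus stability on the line does not follow from the minimizing property of the wave.

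Much less is known about this stronger notion. Small waves of the BBM equation were analyzed in \cite{haragus,HP}, and small waves of the fractional KdV equation in \cite{J13}. At finite amplitude, \cite{J10,BH} give indices for instability when $\mu$ is close to $0$, and \cite{BHM} gives numerical evidence of stability for a BBM wave. A result for all amplitudes and all $\mu$ is available for the KdV equation, by integrability \cite{BD}. We know of no such result in the literature for \eqref{fbbm} with $\alpha>1$.

Set
\begin{equation}\label{walpha}
w_\alpha=\max\left\{2,\ \frac{\alpha}{\sqrt{2(\alpha-1)}}-1\right\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha\in(1,2]$, $c>0$ and $\ell>0$. Let $\phi$ be a smooth, $\ell$-periodic, Fourier monotone solution of \eqref{ode}, for instance any wave obtained from (a) or (b).

\noindent i) For every $N\geq1$, the operator $\mathcal{L}$ in $L^2_{per}([0,N\ell])$ has exactly $2N-1$ negative eigenvalues, and its kernel is spanned by $\phi'$.

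\noindent Suppose in addition that
\begin{equation}\label{strip}
\alpha-1\leq w\leq w_\alpha .
\end{equation}
ii) The wave $\phi$ is spectrally stable on the line. The spectrum of $J\mathcal{L}$ in $L^2_{per}([0,N\ell])$ is also purely imaginary for every $N\geq1$.

\noindent iii) For each $\mu\in(0,1)$, the group $e^{tJ\mathcal{L}}$ is bounded on $H^{\alpha/2}_\mu$, uniformly in $t\in\mathbb{R}$.
\end{theorem}

Condition \eqref{strip} does not involve the period. For each such $w$, the theorem covers the waves (b) of every period $\ell>2\pi w^{-1/\alpha}$, that is, from the bifurcation at the constant $\psi=w$ to the long wave limit. The interval \eqref{strip} always contains $[1,2]$, and it exhausts $(0,\infty)$ as $\alpha\to1$. Taking $A=0$ and $c>1$, so that $w=1-1/c$, we obtain:

\begin{corollary}\label{cor}
Let $1<\alpha<2$ and $c\geq 1/(2-\alpha)$. For every period $\ell>2\pi\left(\frac{c}{c-1}\right)^{1/\alpha}$, the waves with speed $c$ and $A=0$ obtained from (b) are spectrally stable on the line.
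\end{corollary}

Some upper bound on $w$ is necessary in ii), since small BBM waves with $w>3$ are unstable \cite{HP}. However, we do not claim that either end of \eqref{strip} is sharp. We do not decide stability outside \eqref{strip}, and in particular we do not reach the fractional KdV limit $w\to0$. Nonlinear stability is not addressed.

The proof has three steps. First, a maximum principle in the frequency variable shows that the Fourier coefficients $a_n$ of $\psi$ satisfy
\[
a_0a_{j+l}<a_ja_l,\qquad j,l\geq1 .
\]
This is a weak form of logarithmic concavity. Logarithmic concavity of the Fourier transform is the basis of the $PF(2)$ method of Albert \cite{albert} and of its periodic version by Angulo and Natali \cite{AN}. There it is usually checked on an explicit solution; see the discussion in \cite{AL}. Lenzmann and Sok \cite{LS} suggested that such properties should be useful beyond explicit cases. Here the inequality is derived from the equation itself.

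Second, the inequality gives multiplication by $\psi$ a definite sign pattern in Fourier variables, once a rank one term is removed. Testing against $\psi'+i\gamma\psi$, we find for every $\mu\in(0,1)$ two explicit real values of the spectral parameter at which the self-adjoint pencil associated with $J\mathcal{L}$ has at most one nonpositive eigenvalue.

Third, between these two values the second eigenvalue of the pencil must vanish twice. This produces two imaginary eigenvalues of $J\mathcal{L}$ with negative energy. They use up the negative directions of $\mathcal{L}$ and leave none for an instability. The last step is in the spirit of the index theory of \cite{HK} and of the graphical Krein signature of \cite{KM}.

Section 2 contains the properties of the minimizers and of $\mathcal{L}$, including part i) of Theorem \ref{main}. Parts ii) and iii) are proved in Section 3. Section 4 collects remarks on the range of the results.

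\section{Periodic Minimizers - Spectral Properties.}

\subsection{Existence of Fourier monotone waves}
The following lemma is a periodic form of the Fourier rearrangement argument of \cite{LS}.

\begin{lemma}\label{lemmin}
In both cases (a) and (b), the infimum \eqref{minp} is attained, and every minimizer is smooth and Fourier monotone. A positive multiple of it solves \eqref{ode} in case (a), and \eqref{odepsi} in case (b).
\end{lemma}

\begin{proof}
In both cases the quadratic functional is the square of a norm equivalent to that of $H^{\alpha/2}_{per}$. By the compact embedding into $L^3_{per}$, a minimizer $u$ exists. The Lagrange multiplier of the cubic constraint is positive, which gives the stated equations. Since $H^{r}_{per}$ is an algebra for $r\geq\alpha/2$, the function $u$ is smooth.

In case (a) it is clear that $u$ is not constant. In case (b), a constant minimizer would force $D^\alpha-w$ to be nonnegative on functions of zero mean. This fails for $\cos\kappa x$.

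Write $u=\sum u_ne^{in\kappa x}$. Then
\begin{equation}\label{cubic}
\frac1\ell\int_0^\ell u^3dx=\sum_{i+j+k=0}u_iu_ju_k=u_0^3+6u_0\sum_{n\geq1}|u_n|^2+6\,\mathrm{Re}\sum_{j,l\geq1}u_ju_l\overline{u_{j+l}} .
\end{equation}
We use a rearrangement theorem of Hardy and Littlewood \cite[Chapter X]{HLP}. If $(x_n)_{n\in\mathbb{Z}}$ is nonnegative and even, and $x_0$ is its largest term, then $\sum_{i+j+k=0}x_ix_jx_k$ does not decrease under symmetric decreasing rearrangement. Choosing $x_0$ large and expanding as in \eqref{cubic}, we see that $\sum_{j,l\geq1}x_jx_lx_{j+l}$ does not decrease when $x_1,x_2,\dots$ are put in nonincreasing order.

Let $u^*$ be the even function with mean $|u_0|$ whose coefficients for $n\geq1$ are the numbers $|u_n|$ in nonincreasing order. Passing from $u$ to $u^*$ does not decrease \eqref{cubic}. It does not increase the quadratic functional, and it strictly decreases it unless $(|u_n|)_{n\geq1}$ is already nonincreasing. By homogeneity and minimality, both quantities are unchanged.

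Hence $(|u_n|)_{n\geq1}$ is nonincreasing, $|u_1|>0$, and $u^*$ is a minimizer. Its Euler-Lagrange equation gives $|u_{n+1}|\geq C_n|u_1||u_n|$ with $C_n>0$, so $u_n\neq0$ for all $n\geq1$. Equality in \eqref{cubic} now forces $u_ju_l\overline{u_{j+l}}>0$ for all $j,l\geq1$. Thus $u_n=|u_n|e^{in\vartheta}$ for some $\vartheta\in\mathbb{R}$ and all $n\geq1$.
\end{proof}

\subsection{An inequality for the Fourier coefficients}
From now on $\phi$ is as in Theorem \ref{main}, translated as in Definition \ref{defFM}. We rescale the period to $2\pi$ and keep the name $\psi$ for the function $\kappa^{-\alpha}\psi(x/\kappa)=\sum a_ne^{inx}$. With
\[
\rho=\kappa^{-\alpha},\qquad \omega=\rho w,\qquad L=D^\alpha+\omega-2\psi,
\]
the operators $\mathcal{L}$ and $J\mathcal{L}$ become $c\kappa^\alpha L$ and $c\kappa(\rho+D^\alpha)^{-1}\partial_xL$. Equation \eqref{odepsi} becomes
\begin{equation}\label{fourier}
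(|n|^\alpha+\omega)a_n=F_n:=\sum_{i\in\mathbb{Z}}a_ia_{n-i}.
\end{equation}
In particular $\omega a_0=\sum a_i^2>0$. The Cauchy-Schwarz inequality gives $F_n\leq F_0$, and hence $a_n<a_0$ for $n\neq0$. Moreover $a_1>0$ and $F_{n+1}\geq a_1a_n$. Therefore
\begin{equation}\label{monot}
a_{-n}=a_n,\qquad a_0>a_1\geq a_2\geq\dots>0 .
\end{equation}

\begin{lemma}\label{key}
For all $j,l\geq1$,
\begin{equation}\label{sandwich}
a_0a_{j+l}<a_ja_l<a_0a_{j-l}.
\end{equation}
Moreover, $\psi$ is real analytic and $\omega>1$.
\end{lemma}

\begin{proof}
Since $|j-l|\leq\max\{j,l\}$, the second inequality follows from \eqref{monot}. For the first, put
\[
R(j,l)=\frac{a_0a_{j+l}}{a_ja_l},\qquad \Delta(j,l)=(j+l)^\alpha-j^\alpha-l^\alpha,\qquad j,l\geq0,
\]
and note that $R(0,l)=1$. Let $\sum'$ denote a sum over $i\geq0$ in which the term $i=0$ has weight $\frac12$. For all $j,l\geq0$ we have
\[
F_{j+l}={\sum}'\,(a_{j-i}a_{l+i}+a_{l-i}a_{j+i}).
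\]
We apply this to $F_{j+l}$, $F_j$, $F_l$ and $F_0$. By \eqref{fourier},
\begin{equation}\label{delta}
\Delta(j,l)=\frac{F_{j+l}}{a_{j+l}}-\frac{F_j}{a_j}-\frac{F_l}{a_l}+\frac{F_0}{a_0}={\sum}'\,T_i(j,l)+{\sum}'\,T_i(l,j),
\end{equation}
where
\[
T_i(j,l)=\frac{a_{j-i}a_{l+i}}{a_{j+l}}-\frac{a_{j-i}a_i}{a_j}-\frac{a_ia_{l+i}}{a_l}+\frac{a_i^2}{a_0}.
\]
In terms of $t_i=R(i,l)/R(j,l)$, this reads
\[
T_i(j,l)=\frac{a_{j-i}a_i}{a_j}(t_i-1)+\frac{a_i^2}{a_0}\big(1-t_iR(j,l)\big).
\]
Consequently, whenever $R(j,l)\geq1$,
\begin{equation}\label{Tbound}
T_i(j,l)\leq(t_i-1)\,a_i\left[\frac{a_{j-i}}{a_j}-\frac{a_i}{a_0}\right].
\end{equation}
The bracket is nonnegative by \eqref{monot}.

Suppose that $R\geq1$ at some pair of positive integers. For large $N$, let $(j,l)$ maximize $R$ among the positive pairs with $j+l\leq N$. Then $R(j,l)\geq1$ and $t_i\leq1$ for $0\leq i\leq j$, so $T_i(j,l)\leq0$ for these $i$. For $i>j$, \eqref{Tbound} gives
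\[
T_i(j,l)\leq t_i\frac{a_ia_{j-i}}{a_j}=a_{i-j}\frac{a_{l+i}}{a_{j+l}}\leq a_{i-j}.
\]
The same holds with $j$ and $l$ exchanged. Hence $\Delta(j,l)\leq2\sum_{i\geq1}a_i$.

On the other hand, $\Delta(j,l)\geq\Delta(1,j+l-1)$ by convexity, and this tends to infinity with $j+l$ because $\alpha>1$. So the maximizers stay in a finite set as $N\to\infty$, and one of them maximizes $R$ among all positive pairs. For that pair, $t_i\leq1$ for every $i\geq0$, and likewise with $j$ and $l$ exchanged. Then \eqref{delta} and \eqref{Tbound} give $\Delta(j,l)\leq0$, which is false. This proves \eqref{sandwich}.

It follows that $a_{i+1}\leq(a_1/a_0)a_i$ for $i\geq0$. The coefficients thus decay geometrically, and $\psi$ is analytic. Finally,
\[
(1+\omega)a_1=2\sum_{i\geq0}a_ia_{i+1}\leq\frac{2a_1}{a_0}\sum_{i\geq0}a_i^2=a_1(a_0+\omega).
\]
So $a_0\geq1$, and $\omega a_0>a_0^2$ yields $\omega>1$.
\end{proof}

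\subsection{Positivity on a hyperplane}
We identify $f=\sum v_ne^{i(n+\mu)x}\in L^2_\mu$ with the sequence $v$, and we use the inner product of $\ell^2(\mathbb{Z})$. Let $L_\mu$ denote $L$ acting in $L^2_\mu$, so that
\[
(L_\mu v)_n=(|n+\mu|^\alpha+\omega)v_n-2\sum_ja_{n-j}v_j .
\]
The form domain of $L_\mu$ is $H^{\alpha/2}_\mu$. In it we consider the hyperplane
\[
Y=\Big\{v\in H^{\alpha/2}_\mu;\ \sum_na_nv_n=0\Big\}.
\]

\begin{lemma}\label{hardy}
Let $|\gamma|<1$, and define
\[
q_n=\frac{(n+2\gamma)|n|^\alpha+n\omega}{n+\gamma},\qquad n\neq0 .
\]
Then every $v\in Y$ satisfies
\begin{equation}\label{hardyineq}
2\sum_{n,j}a_{n-j}v_j\overline{v_n}\leq\sum_{n\neq0}q_n|v_n|^2 .
\end{equation}
Equality holds only if $(v_n)_{n\neq0}$ is a multiple of $((n+\gamma)a_n)_{n\neq0}$.
\end{lemma}

\begin{proof}
Put $G(n,j)=a_{n-j}-a_na_j/a_0$ and $h_n=(n+\gamma)a_n$. The symmetric kernel $G$ vanishes when $nj=0$. Otherwise it has the sign of $nj$, by \eqref{sandwich}. Hence
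\[
G(n,j)h_nh_j>0\qquad\text{for }n,j\neq0 .
\]
The substitution $j\mapsto n-j$ shows that $\sum_ja_{n-j}h_j=(\frac n2+\gamma)F_n$. Also $\sum_ja_jh_j=\gamma\omega a_0$. Therefore, by \eqref{fourier},
\[
2\sum_jG(n,j)h_j=\big[(n+2\gamma)|n|^\alpha+n\omega\big]a_n=q_nh_n,\qquad n\neq0 .
\]
Expanding the square below, we obtain
\[
\sum_{n\neq0}q_n|v_n|^2-2\sum_{n,j}G(n,j)v_j\overline{v_n}=\sum_{n,j\neq0}G(n,j)h_nh_j\left|\frac{v_n}{h_n}-\frac{v_j}{h_j}\right|^2 .
\]
All sums converge absolutely, because $q_n=O(|n|^\alpha)$. For $v\in Y$ we may replace $G(n,j)$ by $a_{n-j}$ on the left side, and the lemma follows.
\end{proof}

For $\mu\in(0,1)$, let $K$ be multiplication of $v_n$ by $(\rho+|n+\mu|^\alpha)/(n+\mu)$. Then $J\mathcal{L}=ic\kappa K^{-1}L_\mu$ on $L^2_\mu$. We are led to the self-adjoint pencil
\[
\mathcal{M}(\nu)=L_\mu-\nu K,\qquad \nu\in\mathbb{R}.
\]
In the next result $\rho$ may be any positive number, with $w$ defined as $\omega/\rho$.

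\begin{proposition}\label{window}
Let $\mu\in(0,1)$, and assume that $w=\omega/\rho$ satisfies \eqref{strip}. Put
\[
\nu_+=\frac{\alpha w}{1+w}\,\mu,\qquad \nu_-=-\frac{\alpha w}{1+w}\,(1-\mu).
\]
Then each of the forms $\mathcal{M}(\nu_+)$ and $\mathcal{M}(\nu_-)$ is strictly positive on the nonzero elements of some hyperplane of $H^{\alpha/2}_\mu$.
\end{proposition}

\begin{proof}
Complex conjugation maps $L^2_\mu$ onto $L^2_{1-\mu}$, commutes with $L$, and changes the sign of $K$. So it is enough to treat $\nu_+$, for which we use the hyperplane $Y$. Set
\[
\beta=\alpha-1,\qquad g=\frac{\alpha}{1+w},\qquad \gamma=g\mu .
\]
Then $\nu_+=(\alpha-g)\mu$ and $\nu_+\rho=\gamma\omega$. Condition \eqref{strip} says that
\[
\min\{\alpha/3,\sqrt{2\beta}\}\leq g\leq1 .
\]
By Lemma \ref{hardy}, for $v\in Y$,
\[
\langle\mathcal{M}(\nu_+)v,v\rangle\geq d_0|v_0|^2+\sum_{n\neq0}(d_n-q_n)|v_n|^2,
\]
where
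\[
d_n=|n+\mu|^\alpha+\omega-\nu_+\frac{\rho+|n+\mu|^\alpha}{n+\mu}.
\]
Since $\beta\leq1$ and $\omega>1$,
\[
d_0=(g-\beta)\mu^\alpha+(1-g)\omega\geq(1-g)(\omega-\mu^\alpha)\geq0 .
\]
A nonzero element of $Y$ has $v_n\neq0$ for some $n\neq0$. Hence it remains to prove that $d_n>q_n$ for all $n\neq0$.

Fix $n\neq0$, and let $p=|n|$ and $z=\mu/n$, so that $|z|<1/p\leq1$. Then
\[
d_n=p^\alpha(1+z)^\beta\big(1+(g-\beta)z\big)+\omega\,\frac{1+(1-g)z}{1+z},\qquad q_n=\frac{p^\alpha(1+2gz)+\omega}{1+gz}.
\]
The factors $1+gz$ and $1+(g-\beta)z$ are positive. Bernoulli's inequality gives $(1+z)^\beta\geq(1+z)/(1+(1-\beta)z)$. With $b=g^2+g\beta-\beta$, we have the two identities
\begin{align*}
(1+gz)\big(1+(g-\beta)z\big)(1+z)-(1+2gz)\big(1+(1-\beta)z\big)&=z^2\big(b+g(g-\beta)z\big),\\
(1+gz)\big(1+(1-g)z\big)-(1+z)&=g(1-g)z^2 .
\end{align*}
Together they yield
\[
\frac{(1+gz)(1+(1-\beta)z)}{z^2}\,(d_n-q_n)\geq\Lambda_1+\Lambda_2,
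\]
where
\[
\Lambda_1=p^\alpha\big(b+g(g-\beta)z\big),\qquad \Lambda_2=\omega g(1-g)\frac{1+(1-\beta)z}{1+z}\geq0 .
\]
If $g<1$, then $\Lambda_2>\frac12g(1-g)$, and $\Lambda_2>g(1-g)$ when $z<0$. We show that $\Lambda_1+\Lambda_2>0$ in three cases.

\smallskip
\emph{Case 1: $g\geq\max\{\beta,\frac12\}$.} Here
\[
b+g(g-\beta)z=g(g-\beta)(1+z)+\beta(2g-1)\geq0 .
\]
Thus $\Lambda_1\geq0$. Moreover $\Lambda_1>0$ if $g=1$, and $\Lambda_2>0$ if $g<1$.

\smallskip
\emph{Case 2: $\alpha/3\leq g<\max\{\beta,\frac12\}$.} Now $g<1$, so we may assume that $\Lambda_1<0$. We write $b=(g-\beta)^2+\beta(3g-\alpha)$ and put $y=p|g-\beta|$. Since $p^\alpha\leq p^2$ and $|z|<1/p$,
\[
\Lambda_1\geq p^2b-gy\geq y^2-gy+\beta(3g-\alpha)\geq\beta(3g-\alpha)-\frac{g^2}4 .
\]
Hence
\[
\Lambda_1+\Lambda_2>\beta(3g-\alpha)-\frac g4(3g-2).
\]
The right side is clearly nonnegative if $g\leq\frac23$. If $g>\frac23$, then $\beta>g$ and $3g-\alpha\geq3g-2>0$, so it is again nonnegative.

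\smallskip
\emph{Case 3: $\sqrt{2\beta}\leq g<\alpha/3$.} Then $g<1$, $\beta\leq g^2/2<g$ and $b\geq g^2/2$. If $n\neq-1$, we have $z>-\frac12$, and therefore $\Lambda_1>0$. If $n=-1$, then
\[
\Lambda_1+\Lambda_2>b-g(g-\beta)+g(1-g)=g(1-g)-\beta(1-2g)>0 .
\]
This completes the proof.
\end{proof}

\subsection{The linearized operator on several periods}
We write $\lambda_1\leq\lambda_2\leq\cdots$ for the eigenvalues of a self-adjoint operator, repeated according to multiplicity. The results of this subsection hold for every $w>0$.

\begin{proposition}\label{mu0}
The operator $L_0$ has exactly one negative eigenvalue, and its kernel is spanned by $\psi'$. In addition, if $v$ has zero mean and $L_0v$ is constant, then $v$ is a multiple of $\psi'$.
\end{proposition}

\begin{proof}
For $\gamma=0$ we have $q_n=|n|^\alpha+\omega$. By Lemma \ref{hardy}, the form of $L_0$ is nonnegative on $Y$, and it vanishes there only at multiples of $\psi'$. Note that $L_0\psi'=0$.

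Let $\chi$ be either $\psi$ or $\psi-a_0$. Then $\chi\notin Y$. By the equation, $\langle L_0\chi,\chi\rangle=-\langle\chi^2,\chi\rangle$, which is negative by \eqref{monot}. So $L_0$ has exactly one negative eigenvalue.

Suppose that $\langle L_0v,v\rangle=\langle L_0v,\chi\rangle=0$, and choose $r$ such that $v+r\chi\in Y$. Then
\[
0\leq\langle L_0(v+r\chi),v+r\chi\rangle=|r|^2\langle L_0\chi,\chi\rangle .
\]
Hence $r=0$, and $v$ is a multiple of $\psi'$. The choice $\chi=\psi$ gives the assertion on the kernel, and $\chi=\psi-a_0$ gives the last assertion.
\end{proof}

\begin{proposition}\label{munot0}
For every $\mu\in(0,1)$, we have $\lambda_2(L_\mu)<0<\lambda_3(L_\mu)$.
\end{proposition}

\begin{proof}
The operator $L_\mu$ does not depend on $\rho$. We may therefore apply Proposition \ref{window} with $\rho=\omega$, which corresponds to $w=1$. Since
\[
L_\mu=(1-\mu)\mathcal{M}(\nu_+)+\mu\mathcal{M}(\nu_-),
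\]
the form of $L_\mu$ is strictly positive on a subspace of codimension at most two. Thus $\lambda_3(L_\mu)>0$.

For the other inequality, let $E$ be the two-dimensional space of functions $f=\theta\psi'$, where $\theta$ equals a constant $\theta_j$ on each interval $(j\pi,(j+1)\pi)$ and $\theta_{j+2}=e^{2\pi i\mu}\theta_j$. An odd $2\pi$-periodic function vanishes on $\pi\mathbb{Z}$, so $E\subset H^1_\mu$. Put $\Theta=\frac12(|\theta_0|^2+|\theta_1|^2)$. Since $\psi$ is even,
\begin{equation}\label{potential}
\langle(\omega-2\psi)f,f\rangle=\Theta\langle(\omega-2\psi)\psi',\psi'\rangle .
\end{equation}
We claim that
\begin{equation}\label{kinetic}
\langle D^\alpha f,f\rangle\leq\Theta\langle D^\alpha\psi',\psi'\rangle .
\end{equation}
For $\alpha=2$ this holds with equality, again by symmetry. For $\alpha<2$ we use the formula
\[
|k|^\alpha=C_\alpha\int_0^\infty\frac{k^2}{k^2+t}\,t^{\frac\alpha2-1}dt,\qquad C_\alpha>0,
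\]
together with
\begin{equation}\label{minV}
\Big\langle\frac{D^2}{D^2+t}f,f\Big\rangle=\min_{V\in H^1_\mu}\frac1{2\pi}\int_0^{2\pi}\Big(\frac{|V'|^2}{t}+|V-f|^2\Big)dx .
\end{equation}
For the periodic function $\psi'$, the corresponding minimum is attained at $V_t=t(D^2+t)^{-1}\psi'$, and the integrand is even. The function $V_t$ is odd and $2\pi$-periodic, so $\theta V_t\in H^1_\mu$. Inserting $V=\theta V_t$ in \eqref{minV} gives
\[
\Big\langle\frac{D^2}{D^2+t}f,f\Big\rangle\leq\Theta\Big\langle\frac{D^2}{D^2+t}\psi',\psi'\Big\rangle .
\]
Integration in $t$ proves \eqref{kinetic}.

By \eqref{potential}, \eqref{kinetic} and $L_0\psi'=0$, the form of $L_\mu$ is nonpositive on $E$. Suppose that $\lambda_2(L_\mu)\geq0$, and take a nonzero $f=\theta\psi'\in E$ orthogonal to the first eigenfunction. Then $L_\mu f=0$, so $f$ is smooth. By Lemma \ref{key}, the zeros of $\psi'$ have finite order. Hence $\theta$ has no jumps, which is impossible for $\mu\in(0,1)$.
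\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-i)]
The space of $N\ell$-periodic functions is the orthogonal sum of the spaces $L^2_{j/N}$, $0\leq j<N$. By Propositions \ref{mu0} and \ref{munot0}, the kernel is spanned by $\phi'$, and the number of negative eigenvalues is $1+2(N-1)$.
\end{proof}

\section{Spectral Stability}

In this section we assume \eqref{strip}. We first locate two eigenvalues of negative energy.

\begin{proposition}\label{krein}
Let $\mu\in(0,1)$. There are numbers $\nu_-^*\in(\nu_-,0)$ and $\nu_+^*\in(0,\nu_+)$, and smooth functions $e_\pm\in L^2_\mu$, such that
\[
L_\mu e_\pm=\nu_\pm^*Ke_\pm,\qquad \langle L_\mu e_\pm,e_\pm\rangle<0,\qquad \langle L_\mu e_+,e_-\rangle=0 .
\]
\end{proposition}

\begin{proof}
The operator $K$ has order $\alpha-1$. Hence $\mathcal{M}(\nu)$ is an analytic family of self-adjoint operators, bounded below, with fixed domain $H^\alpha_\mu$ and compact resolvent. By Rellich's theorem \cite[Theorem VII.3.9]{kato}, its eigenvalues and normalized eigenfunctions can be arranged in branches $(\lambda(\nu),e(\nu))$ which are analytic in $\nu\in\mathbb{R}$. Along each branch,
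\[
\lambda'(\nu)=-\langle Ke(\nu),e(\nu)\rangle .
\]

The continuous function $\nu\mapsto\lambda_2(\mathcal{M}(\nu))$ is negative at $0$ by Proposition \ref{munot0}. It is positive at $\nu_\pm$ by Proposition \ref{window}. Let $\nu_+^*$ be its smallest positive zero, and let $\nu_-^*$ be its largest negative zero.

Some analytic branch vanishes at $\nu_+^*$ and is negative immediately to its left. The derivative of this branch at $\nu_+^*$ is nonnegative. Arguing in the same way to the right of $\nu_-^*$, we obtain nonzero functions $e_\pm$ with
\[
L_\mu e_\pm=\nu_\pm^*Ke_\pm,\qquad \langle Ke_+,e_+\rangle\leq0\leq\langle Ke_-,e_-\rangle .
\]
They are smooth by elliptic regularity. Since $\nu_+^*\neq\nu_-^*$, they are linearly independent, and $\langle Ke_+,e_-\rangle=\langle L_\mu e_+,e_-\rangle=0$. Thus every $\mathcal{M}(\nu)$ is diagonal on their span, with entries
\[
\langle\mathcal{M}(\nu)e_\pm,e_\pm\rangle=(\nu_\pm^*-\nu)\langle Ke_\pm,e_\pm\rangle .
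\]
If $\langle Ke_+,e_+\rangle=0$, then $\mathcal{M}(\nu_+)$ is nonpositive on this two-dimensional space, contrary to Proposition \ref{window}. If $\langle Ke_-,e_-\rangle=0$, the same contradiction arises for $\mathcal{M}(\nu_-)$. Hence $\langle L_\mu e_\pm,e_\pm\rangle=\nu^*_\pm\langle Ke_\pm,e_\pm\rangle<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-iii)]
Fix $\mu\in(0,1)$. The operator $J\mathcal{L}=ic\kappa K^{-1}L_\mu$ is a bounded perturbation of a multiple of $\partial_x$, so it generates a strongly continuous group on $H^{\alpha/2}_\mu$. Since $K^{-1}$ is symmetric, this group preserves the sesquilinear form $\langle L_\mu u,v\rangle$. It multiplies $e_\pm$ by numbers of modulus one. Therefore both summands in
\[
H^{\alpha/2}_\mu=\mathrm{span}\{e_+,e_-\}\oplus Z,\qquad Z=\{v;\ \langle L_\mu v,e_+\rangle=\langle L_\mu v,e_-\rangle=0\},
\]
are invariant, and the group is bounded on the first one.

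By Proposition \ref{munot0}, $L_\mu$ has only two negative eigenvalues. As its form is negative definite on $\mathrm{span}\{e_+,e_-\}$, it is nonnegative on $Z$. If it vanished at some $v\in Z$, the Cauchy-Schwarz inequality on $Z$ would give $L_\mu v=0$. Then $v=0$, again by Proposition \ref{munot0}.

The form is thus strictly positive on $Z$. It is also a compact perturbation of a coercive form on $H^{\alpha/2}_\mu$, so it is coercive on $Z$. Since it is conserved, the group is bounded on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-ii)]
Conjugating by $e^{i\mu x}$, we regard $J\mathcal{L}$ on $L^2_\mu$ as an operator $\mathcal{A}_\mu$ on $\ell^2(\mathbb{Z})$, defined for $\mu\in[0,1]$. These operators have a common domain and compact resolvent. Their differences are bounded and depend continuously on $\mu$ in norm, because $k\mapsto k/(\rho+|k|^\alpha)$ is Lipschitz.

By part iii), $\mathcal{A}_\mu$ has no eigenvalue off the imaginary axis when $0<\mu<1$. The same holds for $\mu=0$ and $\mu=1$, since an isolated eigenvalue persists under small bounded perturbations. Taking $\mu=j/N$ proves the assertion on $L^2_{per}([0,N\ell])$.

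Finally, let $\lambda\notin i\mathbb{R}$. The resolvent $(\mathcal{A}_\mu-\lambda)^{-1}$ is continuous in $\mu\in[0,1]$, and hence uniformly bounded. The Bloch transform identifies $J\mathcal{L}$ on $L^2(\mathbb{R})$ with the direct integral of the operators $\mathcal{A}_\mu$. Thus $\lambda$ belongs to its resolvent set.
\end{proof}

Corollary \ref{cor} follows from Lemma \ref{lemmin} and part ii). Indeed, $c\geq1/(2-\alpha)$ means that $\alpha-1\leq w<1$, and the condition on $\ell$ means that $w>\kappa^\alpha$.

\section{Remarks on the Range of the Results}

\begin{remark}
Consider the $2\pi$-periodic zero mean waves of \cite{ABMNO}, with $c>\frac12$. Proposition \ref{mu0} verifies, for $1<\alpha\leq2$, the two nondegeneracy assumptions made there. Namely, both $\mathcal{L}$ and its compression to functions of zero mean have kernel spanned by $\phi'$.

For these waves $w=\omega>1$, so the lower bound in \eqref{strip} holds automatically. They are therefore stable on the line whenever
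\[
(c-1)^2+2A\leq w_\alpha^2c^2 .
\]
This covers every $c>\frac12$ if $\alpha$ is close enough to $1$. To see it, note that $s=\omega-2a_0=1-1/c\in(-1,1)$. Equation \eqref{fourier} with $n=1$ and $n=2$ gives
\[
\sum_{i\geq1}a_ia_{i+1}<a_1,\qquad a_1^2<5a_2<5 .
\]
Hence $w^2=s^2+8\sum_{i\geq1}a_i^2<1+8(5+\sqrt5)<64$, while $w_\alpha\to\infty$ as $\alpha\to1$. For the other values of $\alpha$ we have not shown that every speed is covered.
\end{remark}

\begin{remark}
Part i) of Theorem \ref{main} holds for all $w$ and depends only on the profile equation \eqref{odepsi}. It applies equally to the fractional KdV equation, whose traveling waves solve the same equation. By the implicit function theorem, it shows that the branch of these waves undergoes no period multiplying bifurcation, at any amplitude.
\end{remark}

\begin{remark}
For $\alpha=2$, small waves of wave number $\kappa$ have $w\approx\kappa^2$, and they are modulationally unstable when $\kappa>\sqrt3$ \cite{HP}. So $w_2=2$ cannot be replaced by a number larger than $3$.

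The lower bound $w\geq\alpha-1$ has a different origin. It is the condition $g\leq1$ in the proof of Proposition \ref{window}, and we have no reason to expect an instability when it fails. The range $0<w<\alpha-1$ contains the fractional KdV limit and, for $\alpha=2$, the waves with $A=0$ and $c>1$. It is left open here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{albert} {\sc J.P. Albert}, \textit{Positivity properties and stability of solitary-wave solutions of model equations for long waves}, Comm. Partial Differential Equations, 17 (1992), pp. 1--22.

\bibitem{AL} {\sc J. Albert and S. Levandosky}, \textit{Total positivity and spectral properties of linearized operators}, arXiv:2603.23876 (2026).

\bibitem{ABMNO} {\sc S. Amaral, H. Borluk, G.M. Muslu, F. Natali and G. Oruc}, \textit{On the existence, uniqueness and stability of periodic waves for the fractional Benjamin-Bona-Mahony equation}, arXiv:2104.00400 (2021).

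\bibitem{ABS} {\sc J. Angulo, C. Banquet and M. Scialom}, \textit{The regularized Benjamin-Ono and BBM equations: well-posedness and nonlinear stability}, J. Differential Equations, 250 (2011), pp. 4011--4036.

\bibitem{AN} {\sc J. Angulo and F. Natali}, \textit{Positivity properties of the Fourier transform and the stability of periodic travelling-wave solutions}, SIAM J. Math. Anal., 40 (2008), pp. 1123--1151.

\bibitem{BBM} {\sc T.B. Benjamin, J.L. Bona and J.J. Mahony}, \textit{Model equations for long waves in nonlinear dispersive systems}, Phil. Trans. Roy. Soc. London Ser. A, 272 (1972), pp. 47--78.

\bibitem{BD} {\sc N. Bottman and B. Deconinck}, \textit{KdV cnoidal waves are spectrally stable}, Discrete Contin. Dyn. Syst., 25 (2009), pp. 1163--1180.

\bibitem{BH} {\sc J.C. Bronski and V.M. Hur}, \textit{Modulational instability and variational structure}, Stud. Appl. Math., 132 (2014), pp. 285--331.

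\bibitem{BHM} {\sc J.C. Bronski, V.M. Hur and R. Marangell}, \textit{Floquet theory and stability for Hamiltonian partial differential equations}, arXiv:2309.03962 (2023).

\bibitem{haragus} {\sc M. H\u{a}r\u{a}gu\c{s}}, \textit{Stability of periodic waves for the generalized BBM equation}, Rev. Roumaine Math. Pures Appl., 53 (2008), pp. 445--463.

\bibitem{HK} {\sc M. H\u{a}r\u{a}gu\c{s} and T. Kapitula}, \textit{On the spectra of periodic waves for infinite-dimensional Hamiltonian systems}, Phys. D, 237 (2008), pp. 2649--2671.

\bibitem{HLP} {\sc G.H. Hardy, J.E. Littlewood and G. P\'olya}, Inequalities, 2nd ed., Cambridge University Press, Cambridge, 1952.

\bibitem{HJ} {\sc V.M. Hur and M.A. Johnson}, \textit{Stability of periodic traveling waves for nonlinear dispersive equations}, SIAM J. Math. Anal., 47 (2015), pp. 3528--3554.

\bibitem{HP} {\sc V.M. Hur and A.K. Pandey}, \textit{Modulational instability in nonlinear nonlocal equations of regularized long wave type}, Phys. D, 325 (2016), pp. 98--112.

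\bibitem{J10} {\sc M.A. Johnson}, \textit{On the stability of periodic solutions of the generalized Benjamin-Bona-Mahony equation}, Phys. D, 239 (2010), pp. 1892--1908.

\bibitem{J13} {\sc M.A. Johnson}, \textit{Stability of small periodic waves in fractional KdV-type equations}, SIAM J. Math. Anal., 45 (2013), pp. 3168--3193.

\bibitem{kato} {\sc T. Kato}, Perturbation Theory for Linear Operators, 2nd ed., Springer, Berlin, 1976.

\bibitem{KM} {\sc R. Koll\'ar and P.D. Miller}, \textit{Graphical Krein signature theory and Evans-Krein functions}, SIAM Rev., 56 (2014), pp. 73--123.

\bibitem{LS} {\sc E. Lenzmann and J. Sok}, \textit{A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order}, arXiv:1805.06294 (2018).

\bibitem{NLP} {\sc F. Natali, U. Le and D.E. Pelinovsky}, \textit{New variational characterization of periodic waves in the fractional Korteweg-de Vries equation}, Nonlinearity, 33 (2020), pp. 1956--1986.

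\end{thebibliography}

\end{document}
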